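\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\induce}[2]{#1\langle #2\rangle}
\newcommand{\dom}{\rightarrow}
\newcommand{\Ct}{\overrightarrow{C}_3}
\newcommand{\Pt}{\overrightarrow{P}_2}
\newcommand{\K}{\overline{K}}

\begin{document}

\title{\bf Strong Arc Decompositions of Semicomplete Compositions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf strong arc decomposition} of a digraph splits its arcs between two strong spanning subdigraphs. Bang-Jensen, Gutin and Yeo proved that, with exactly four exceptions, every 2-arc-strong composition $T[H_1,\dots,H_t]$ with $T$ semicomplete and $t\ge2$ has such a decomposition. We give a short proof whose only outside ingredient is Camion's theorem on Hamilton cycles. In particular, the special cases due to Bang-Jensen and Yeo and to Sun, Gutin and Ai are proved, not assumed. The main step colours the arcs outside one $H_i$ and uses a count of pendant edges in two bipartite graphs to extend the colouring.

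\medskip\noindent{\bf Keywords:} strong arc decomposition; semicomplete digraph; digraph composition; bibranching.

\medskip\noindent{\bf AMS subject classification (2020):} 05C20, 05C40, 05C70, 05C76.
\end{abstract}

\section{Introduction}

Our terminology follows \cite{book}. Digraphs are finite and have neither loops nor parallel arcs, but they may have 2-cycles. A digraph is {\bf strong} if each vertex can reach every other, and {\bf 2-arc-strong} if at least two arcs enter every non-empty proper subset of its vertices. It is {\bf semicomplete} if any two of its vertices are adjacent. A {\bf strong arc decomposition} of $D=(V,A)$ is a partition $A=A_1\cup A_2$ for which $(V,A_1)$ and $(V,A_2)$ are both strong.

Let $S_4$ be the digraph on $\mathbb{Z}_4$ with arcs from $i$ to $i+1$ and to $i+2$ for all $i$. Bang-Jensen and Yeo settled the existence question for semicomplete digraphs.

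\begin{thm}\label{semi}{\rm\cite{BY}}
Every 2-arc-strong semicomplete digraph not isomorphic to $S_4$ has a strong arc decomposition.
\end{thm}

Given a digraph $T$ on vertices $u_1,\dots,u_t$ and disjoint digraphs $H_1,\dots,H_t$, we form the {\bf composition} $T[H_1,\dots,H_t]$ from the union of the $H_i$ by adding all arcs from $H_i$ to $H_j$ whenever $u_iu_j$ is an arc of $T$. It is a {\bf semicomplete composition} if $T$ is semicomplete and $t\ge2$. Write $\Ct$ for the directed 3-cycle, $\Pt$ for a single arc and $\K_r$ for the arcless digraph of order $r$.

Sun, Gutin and Ai \cite{SGA} treated the semicomplete compositions in which no $H_i$ is a single vertex. Bang-Jensen, Gutin and Yeo then obtained the full characterization.

\begin{thm}\label{main}{\rm\cite{BGY}}
Let $D=T[H_1,\dots,H_t]$, where $T$ is a strong semicomplete digraph of order $t\ge2$ and the digraphs $H_i$ are arbitrary. Then $D$ has a strong arc decomposition if and only if it is 2-arc-strong and isomorphic to none of
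\[
S_4,\qquad \Ct[\K_2,\K_2,\K_2],\qquad \Ct[\K_2,\K_2,\Pt],\qquad \Ct[\K_2,\K_2,\K_3].
\]
\end{thm}

The only earlier proof we know is the one in \cite{BGY}. It assumes the results of \cite{BY} and \cite{SGA}, extends Theorem \ref{semi} to multigraphs, and reduces to the case where each $H_i$ is $\K_1$ or $\K_2$. That case is handled by induction, with a long analysis of the cut-arcs in a nice vertex decomposition of $T$.

Our proof needs none of these steps. If some $H_i$ has two vertices $u,v$, we colour the arcs outside $H_i$ red and blue, and try to make both colours strong using the arcs at $u$ and $v$. A short count shows that this succeeds whenever $H_i$ has at least three in-neighbours and three out-neighbours. The case of equality in the same count leads to the three exceptions built on $\Ct$. If every $H_i$ is a single vertex, we are in the setting of Theorem \ref{semi}, which we prove in about a page.

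Several ingredients come from earlier work. Our colouring tool, Lemma \ref{bib}, is a form of Schrijver's theorem on disjoint bibranchings \cite{S82} for two colours. Branchings on the two sides of a cut are combined with the arcs across it in \cite[Lemma 4.1]{BGY}, and non-trivial cuts with exactly two arcs in a semicomplete digraph were treated in \cite{BY}. Closest to our main step is a recent lemma of Zhou, Bang-Jensen and Gao \cite[Lemma 3.2]{ZBG}, used there for sufficiently large dense digraphs. They also complete bibranchings to strong digraphs through pairs of vertices joined to all the rest. They use a separate pair for each colour, with an arc inside each pair. Here one pair, possibly non-adjacent, must serve both colours, and this is what the count achieves. Two small constructions taken from \cite{BGY} and \cite{SGA} are credited where they appear.

Section \ref{sec:term} contains notation and the colouring lemma, and Section \ref{sec:semi} proves Theorem \ref{semi}. In Section \ref{sec:main} we derive Theorem \ref{main} from a technical result, Theorem \ref{part}, whose proof is in Section \ref{sec:part}. Section \ref{sec:disc} has some final remarks.

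\section{Additional Terminology, Notation and Results}\label{sec:term}

Let $D=(V,A)$ be a digraph and let $S\subseteq V$. The subdigraph induced by $S$ is $\induce{D}{S}$. The vertices outside $S$ with an arc to $S$ form $N^-(S)$, and those with an arc from $S$ form $N^+(S)$. For disjoint sets, $S\dom S'$ means that all arcs from $S$ to $S'$ are present. A strong component is {\bf initial} if no arc enters it and {\bf terminal} if no arc leaves it. Paths may have length zero, so every vertex reaches itself.

The {\bf parts} of a semicomplete composition are the sets $V(H_i)$. Vertices in different parts are adjacent, and every part $H$ satisfies
\begin{equation}\label{module}
N^-(H)\dom H\dom N^+(H)\qquad\mbox{and}\qquad N^-(H)\cup N^+(H)=V\setminus H.
\end{equation}

A {\bf colouring} makes some arcs red and some others blue. A colour is {\bf strong} if its arcs form a strong digraph on all of $V$. To find a strong arc decomposition it suffices to make both colours strong, as uncoloured arcs can then be assigned freely. If $S\dom S'$ and $|S|,|S'|\ge2$, then to {\bf mix} the arcs from $S$ to $S'$ is to colour them so that each vertex of $S\cup S'$ meets both colours among them. This is always possible: number both sets and colour each arc by the parity of the sum of its ends.

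The following is the only result that we use without proof.

\begin{thm}[Camion \cite{Camion}; see also \cite{book}]\label{camion}
Every strong semicomplete digraph on at least two vertices has a Hamilton cycle.
\end{thm}

For $P\cup Q=V$, the next lemma is a special case of Schrijver's theorem \cite{S82}. Our proof follows the known plan of colouring the crossing arcs first (compare \cite{S85}). It then grows one colour as in Lov\'asz's proof \cite{Lovasz} of Edmonds' branching theorem \cite{Edmonds}.

\begin{lem}\label{bib}
Let $D=(V,A)$ be 2-arc-strong and let $P,Q$ be disjoint proper subsets of $V$, possibly empty. The arcs with head in $P$ or tail in $Q$ can be coloured so that, in each colour, every vertex of $P$ is reachable from $V\setminus P$ and every vertex of $Q$ reaches $V\setminus Q$.
\end{lem}

\begin{pf}
For each initial component of $\induce{D}{P}$ choose a pair of arcs of $D$ entering it. For each terminal component of $\induce{D}{Q}$ choose a pair leaving it. These pairs form two matchings on the set $A$, and a union of two matchings is bipartite. So we can colour all arcs entering $P$ or leaving $Q$ in such a way that each chosen pair gets both colours. The arcs inside $P$ and those inside $Q$ remain uncoloured. We deal with $P$; the argument for $Q$ is the same with directions reversed.

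Call a vertex of $P$ {\bf red-reached} if a red path leads to it from $V\setminus P$, and define {\bf blue-reached} likewise. Colour all arcs inside $P$ blue. Then
\begin{quote}
every vertex of $P$ is blue-reached, and the head of every red arc inside $P$ is red-reached.
\end{quote}
We keep this property while shrinking the set $U$ of vertices of $P$ that are not red-reached. Suppose $U\ne\emptyset$ and let $K$ be an initial component of $\induce{D}{U}$. All arcs with head in $K$ are blue. Let $W$ be a shortest blue path from $V\setminus P$ to $K$.

Some arc $e$ from $P\setminus K$ to $K$ is not on $W$. Indeed, there is an arc from $P\setminus K$ to $K$, since otherwise $K$ would be an initial component of $\induce{D}{P}$ and a red arc would enter it. This suffices if $W$ has length one. If $W$ is longer, then all arcs entering $K$ come from $P\setminus K$; there are at least two, and $W$ uses only one.

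Recolour $e$ red. Its tail is not in $U$, so its head becomes red-reached. Its head is also still blue-reached, through $W$ and $\induce{D}{K}$, and hence so is every vertex of $P$. Repeat until $U=\emptyset$.
\end{pf}

\section{Semicomplete Digraphs}\label{sec:semi}

\begin{pf}[Proof of Theorem \ref{semi}]
Let $D=(V,A)$ be a 2-arc-strong semicomplete digraph other than $S_4$, with $|V|\ge2$, and let $C$ be a Hamilton cycle. If $D-A(C)$ is strong, we are done. Otherwise $V$ has a partition into non-empty sets $X,Y$ such that all arcs from $Y$ to $X$ lie on $C$. These arcs form a matching $y_1x_1,\dots,y_mx_m$ with $m\ge2$. We call them {\bf links}, and we call a vertex on no link {\bf free}. As $D$ is semicomplete, all arcs from $X$ to $Y$ are present, except possibly the arcs $x_iy_i$.

Apply Lemma \ref{bib} with $P=X$ and $Q=Y$. In each colour, every vertex of $X$ is reachable from the head of a link of that colour, and every vertex of $Y$ reaches the tail of such a link. In particular, both colours occur on links. It also follows that a colour will be strong once it satisfies the following condition.
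\begin{itemize}
\item[$(*)$] Some closed walk of this colour contains all links of this colour, and each vertex off the walk is an end of an arc of this colour from $X$ to $Y$.
\end{itemize}
The arcs from $X$ to $Y$ are still uncoloured. For all free $x\in X$ and free $y\in Y$, colour $xy_1,x_1y$ blue and $xy_2,x_2y$ red. This takes care of the free vertices in $(*)$. Up to exchanging the colours of the lemma and numbering the links, which we do beforehand, there are three cases.

\step{Case 1.} Each colour occurs on at least two links.

Let $I$ and $J$ be the index sets of the red and the blue links. Colour $x_iy_j$ red for distinct $i,j\in I$ and blue for distinct $i,j\in J$. This gives the two closed walks. Mix the arcs from $\{x_i:i\in I\}$ to $\{y_j:j\in J\}$, and also those from $\{x_j:j\in J\}$ to $\{y_i:i\in I\}$. Now both colours satisfy $(*)$.

\step{Case 2.} $m\ge3$, the only red link is $y_1x_1$, and $y_1$ reaches $y_2$ in blue.

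Colour $x_iy_{i+1}$ blue and $x_{i+1}y_i$ red for all $i$, with indices modulo $m$. These arcs are distinct, and each end of a link meets both colours among them. The blue path $y_2x_2y_3x_3\dots y_mx_my_1$ is closed up by a blue path from $y_1$ to $y_2$. The red path $y_1x_1y_m$ is closed up by a red path from $y_m$ to $y_1$. Again both colours satisfy $(*)$.

\step{Case 3.} $m=2$, with $y_1x_1$ red and $y_2x_2$ blue.

Suppose there is a free vertex $y$. Reversing all arcs if necessary, assume $y\in Y$. Colour $x_1y_2$ red and $x_2y_1$ blue. Since $y_2$ reaches $y_1$ in red, the path $y_1x_1y_2$ extends to a red closed walk, and $x_2$ meets the red arc $x_2y$. So red satisfies $(*)$, and by symmetry so does blue.

If no vertex is free, then $|V|=4$. As all in- and out-degrees are at least two, $D$ contains the 2-cycles $x_1x_2x_1$ and $y_1y_2y_1$. Together with $y_1x_1y_2x_2y_1$ they form a copy of $S_4$. So $D$ has a further arc, without loss of generality $x_1y_1$. Now the cycle $x_1y_1y_2x_2x_1$ and the union of the cycles $x_1x_2y_1x_1$ and $x_1y_2y_1x_1$ are arc-disjoint strong spanning subdigraphs.
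\end{pf}

\section{Main Results}\label{sec:main}

The following technical result, proved in the next section, describes the neighbourhood of a part when no decomposition exists.

\begin{thm}\label{part}
Let $D$ be a 2-arc-strong semicomplete composition with no strong arc decomposition. Let $H$ be a part with $|H|\ge2$, and put $X=N^-(H)$ and $Y=N^+(H)$. Then the following hold.
\begin{description}
\item[(a)] $X$ and $Y$ are disjoint, and each has at least two vertices.
\item[(b)] If $|X|=|Y|=2$, then $Y\dom X$.
\item[(c)] If one of $X,Y$ has at least three vertices, then the other is a part.
\end{description}
\end{thm}

\begin{pf}[Proof of Theorem \ref{main}]
{\bf Sufficiency.} Let $D=(V,A)$ be 2-arc-strong with no strong arc decomposition. We show that $D$ is one of the four exceptions. If all parts are single vertices, then $D\cong S_4$ by Theorem \ref{semi}. So assume that some part has at least two vertices. Below, (a)--(c) refer to Theorem \ref{part}.

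\step{Claim.} Some part $H$ with $|H|\ge2$ satisfies $N^+(H)\dom N^-(H)$.

\step{Proof of the Claim:} Suppose not. Call a part $H$ {\bf wide} if $|H|\ge2$ and $|N^-(H)|\ge3$. By (a) and (b), after reversing all arcs if necessary, there is a wide part $H$. By (a) and (c), $H'=N^+(H)$ is a part with at least two vertices. Since $H'\dom N^-(H)$ fails, some vertex of $N^-(H)$ lies in $N^-(H')$. So does all of $H$, and thus $H'$ is wide.

Repeating the argument, $H''=N^+(H')$ is a wide part and $N^+(H'')$ is a part. We have $H''\ne H'$, and $H''\ne H$ by (a). Hence $H''\dom H$ by (\ref{module}), and so $N^+(H'')=H$. No arc leaves $H\cup H'\cup H''$, which is therefore $V$. But then $N^+(H)=H'\dom H''=N^-(H)$, a contradiction. This proves the Claim.

\medskip
Thus $V$ splits into three {\bf classes} $H$, $Y=N^+(H)$ and $X=N^-(H)$ with $H\dom Y\dom X\dom H$. Each class is a union of parts and has at least two vertices. Call an arc {\bf extra} if it does not go from a class to the next one in this cyclic order.

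We use a colouring from \cite{SGA}. Choose two vertices in each class, say $h_1,h_2$, $y_1,y_2$ and $x_1,x_2$. Colour the triangles $B_i=h_iy_ix_ih_i$ $(i=1,2)$ blue and the 6-cycle $h_1y_2x_1h_2y_1x_2h_1$ red. Each remaining vertex $w$ has an in-neighbour $p_i$ and an out-neighbour $q_i$ on $B_i$, in the preceding and the following class respectively. Colour one of the paths $p_1wq_2$ and $p_2wq_1$ blue and the other red.

Red is now strong. Blue is also strong if there are blue paths from $B_1$ to $B_2$ and from $B_2$ to $B_1$. Each remaining vertex supplies one such path, in a direction of our choice. Hence $|V|\le7$.

Let $|V|=7$. If there is an extra arc, choose the six vertices and their indices so that it goes from $B_1$ to $B_2$, and colour it blue. The seventh vertex supplies the way back. So there is no extra arc, and $D\cong\Ct[\K_2,\K_2,\K_3]$.

Let $|V|=6$. Any two arcs inside classes either form a 2-cycle or lie in different classes. In both cases the indices can be chosen so that they join $B_1$ and $B_2$ in opposite directions. So at most one arc lies inside a class. An extra arc between two classes would lie on a 2-cycle, so by (a) each of its ends would be a part by itself. Each end would then be adjacent to the other vertex of its class, giving two arcs inside classes. Therefore $D$ is isomorphic to $\Ct[\K_2,\K_2,\K_2]$ or $\Ct[\K_2,\K_2,\Pt]$.

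\step{Necessity.} A digraph with a strong arc decomposition is clearly 2-arc-strong. That the four exceptions have none was shown in \cite{BY,SGA}; we include a short argument.

Since $S_4$ has eight arcs, a decomposition would consist of two Hamilton cycles. The four steps of such a cycle, each 1 or 2, sum to 0 modulo 4 and are not all 2. So they are all 1, and $S_4$ has only one Hamilton cycle.

In the other three digraphs $H\dom Y\dom X\dom H$, where $X$ and $Y$ induce $\K_2$ and $H$ induces $\K_2$, $\K_3$ or $\Pt$. Suppose that both colours are strong. Whenever a vertex has exactly two entering arcs, or exactly two leaving arcs, they differ in colour. So we may index $X$ and $Y$ so that $y_1x_1,y_2x_2$ are red and $y_1x_2,y_2x_1$ are blue. Call a path with all inner vertices in $H$ a {\bf crossing} if it is red and goes from some $x_i$ to $y_{3-i}$, or blue and goes from some $x_i$ to $y_i$. Each colour, being strong, has a crossing from $x_1$ and one from $x_2$.

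Every $h\in H$ has one arc of each colour from $X$ and one of each colour to $Y$. This is immediate if $H$ has no arc. If $H$ induces an arc $uv$, it follows because $u,y_1,y_2$ have in-degree two and $v,x_1,x_2$ have out-degree two. Thus $h$ lies on a red path $x_ihy_j$ and on the blue path $x_{3-i}hy_{3-j}$, and exactly one of these is a crossing. If $H$ induces an arc, at most one further crossing uses that arc. In all three digraphs there are therefore at most three crossings, whereas four are needed.
\end{pf}

\section{Proof of Theorem \ref{part}}\label{sec:part}

Let $D=(V,A)$, $H$, $X$ and $Y$ be as in the theorem. Both $X$ and $Y$ are non-empty, and by (\ref{module}) we have $X\dom H\dom Y$ and $X\cup Y=V\setminus H$. Reversing all arcs exchanges $X$ and $Y$ and leaves the statement unchanged.

Call a colouring of $D-H$ {\bf admissible} if, in each colour, every vertex of $D-H$ is reachable from $Y$ and reaches $X$. Lemma \ref{bib} with $P=X\setminus Y$ and $Q=Y\setminus X$ gives such a colouring, because no arc with head in $P$ or tail in $Q$ meets $H$.

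\step{Claim 1.} $|X|\ge2$ and $|Y|\ge2$.

\step{Proof of Claim 1:} By symmetry, suppose $X=\{x\}$. First let $|Y|\ge2$. Take an admissible colouring, colour the arcs with head in $H$ by Lemma \ref{bib} with $P=H$ and $Q=\emptyset$, and mix the arcs from $H$ to $Y$. In each colour, $x$ reaches all of $H$, hence all of $Y$, hence all of $V$. Also every vertex of $H$ reaches $Y$, and every vertex outside $H$ reaches $x$. So both colours are strong, a contradiction.

Now let $|Y|=1$. The vertex of $Y$ has two out-neighbours and $|V\setminus H|\le2$, so it lies in $X$. Thus $V=H\cup\{x\}$, and $x$ forms a 2-cycle with each vertex of $H$. Here we argue as in Claim 1 of \cite[Lemma 4.1]{BGY}. In each strong component of $\induce{D}{H}$ with at least two vertices, pick an arc $uv$ and colour the triangle $xuvx$ blue. For each $w\in H$ on none of these triangles, colour $xwx$ blue. Then blue is strong.

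Colour all other arcs red. Each picked arc $uv$ is bypassed by the red path $uxv$, so its component lies in the red strong component of $x$. This covers all initial and terminal components of $\induce{D}{H}$, since $\induce{D}{H}$ has no vertex of in- or out-degree zero. All arcs between components are red, so red is strong too. This contradiction proves Claim 1.

\medskip
Given an admissible colouring, call a pair $(x,y)\in X\times Y$ {\bf good} in a colour if, using arcs of that colour in $D-H$,
\[
x\mbox{ is reachable from }Y\setminus\{y\}\qquad\mbox{and}\qquad y\mbox{ reaches }X\setminus\{x\}.
\]
Otherwise the pair is {\bf bad} in that colour. We allow $x=y$.

\step{Claim 2.} In no admissible colouring is a pair good in both colours.

\step{Proof of Claim 2:} Suppose $(x,y)$ is such a pair, and take distinct $u,v\in H$. Colour $xu$ and $uy$ blue, and all other arcs between $u$ and $V\setminus H$ red. Colour $xv$ and $vy$ red, and all other arcs between $v$ and $V\setminus H$ blue.

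In red, $u$ reaches $v$ by way of $Y\setminus\{y\}$ and $x$, and $v$ reaches $u$ by way of $y$ and $X\setminus\{x\}$. Each vertex of $X$ has a red arc to $\{u,v\}$, and each vertex of $Y$ has a red arc from $\{u,v\}$. By admissibility, the red arcs form a strong digraph on $(V\setminus H)\cup\{u,v\}$. The same holds for blue, with $u$ and $v$ exchanged. By Claim 1, every other vertex of $H$ can be given an arc of each colour from $X$ and an arc of each colour to $Y$. Then both colours are strong. This contradiction proves Claim 2.

\step{Claim 3.} $\min\{|X|,|Y|\}=2$. Moreover, in every admissible colouring each pair is bad in exactly one colour, and each colour has a bad pair.

\step{Proof of Claim 3:} Fix an admissible colouring and a colour. Form a bipartite graph on disjoint copies of $X$ and $Y$ by joining $x$ and $y$ when $y$ reaches $x$ in that colour. By admissibility, it has no isolated vertex. Hence $(x,y)$ is bad exactly when $xy$ is a pendant edge, that is, an edge with an end of degree one. In particular,
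\begin{equation}\label{badreach}
\mbox{if $(x,y)$ is bad in a colour, then $y$ reaches $x$ in that colour.}
\end{equation}
The pendant edges form a forest of stars. This forest is not a single spanning star, since $|X|,|Y|\ge2$. So each colour has at most $|X|+|Y|-2$ bad pairs. By Claim 2 every pair is bad in some colour, whence
\[
|X|\,|Y|\le2(|X|+|Y|-2),\qquad\mbox{that is,}\qquad(|X|-2)(|Y|-2)\le0.
\]
By Claim 1, equality holds. So each colour has exactly $|X|+|Y|-2$ bad pairs and no pair is counted twice. This proves Claim 3.

\medskip
By symmetry we may now assume $Y=\{y_1,y_2\}$. Fix an admissible colouring.

\step{Proof of (a):} By Claim 1, only disjointness remains. Suppose $y_1\in X$, and let the pair $(y_1,y_2)$ be bad in red, say. As $y_1$ is reachable from itself, badness means that $y_2$ does not reach $X\setminus\{y_1\}$ in red. By (\ref{badreach}), $y_2$ reaches $y_1$ in red, so $y_1$ does not reach $X\setminus\{y_1\}$ in red either. Since $X\setminus\{y_1\}\ne\emptyset$, this contradicts admissibility.

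\step{Proof of (b):} We show that, whatever the size of $X$,
\begin{equation}\label{both}
\mbox{each vertex of $Y$ has an arc of each colour to $X$.}
\end{equation}
Suppose, say, that $y_1$ has no red arc to $X$. By admissibility, $y_1y_2$ is then a red arc, and $y_2$ reaches every vertex of $X$ in red. Hence so does $y_1$, and no pair is bad in red, contrary to Claim 3. This proves (\ref{both}), which gives $Y\dom X$ when $|X|=2$.

\step{Proof of (c):} Let $|X|\ge3$, and suppose that $y_1$ and $y_2$ are adjacent, say $y_1y_2\in A$. Remove any colour from this arc. The colouring stays admissible, by (\ref{both}) and because a shortest path from $Y$ to a vertex uses no arc inside $Y$. In the new colouring there are distinct $x,x'\in X$ such that $(x,y_2)$ and $(x',y_2)$ are bad in the same colour, say red. By Claim 3, $(x,y_2)$ is good in blue. By (\ref{badreach}), $y_2$ reaches both $x$ and $x'$ in red. Colouring $y_1y_2$ red now makes $(x,y_2)$ good in red as well, contrary to Claim 2.

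So $y_1$ and $y_2$ are non-adjacent and lie in the same part. That part is contained in $N^+(H)=Y$, and hence equals $Y$. The proof of Theorem \ref{part} is complete.\hfill$\Box$

\section{Concluding remarks}\label{sec:disc}

Like the proof in \cite{BGY}, ours yields a polynomial algorithm that finds a strong arc decomposition of a given semicomplete composition when one exists. Lemma \ref{bib} needs at most $|V|$ recolouring steps, and a Hamilton cycle of a strong semicomplete digraph can be found in polynomial time \cite{book}. For each part, Section \ref{sec:part} searches at most three admissible colourings for a pair that is good in both colours. All other colourings are given explicitly.

The existence of an admissible colouring and the arguments for Claims 2 and 3 use only 2-arc-strongness, property (\ref{module}) and the bounds $|H|,|X|,|Y|\ge2$. They therefore give a statement that goes beyond semicomplete compositions: a 2-arc-strong digraph has a strong arc decomposition whenever some set $H$ of at least two vertices satisfies (\ref{module}) and has $|N^-(H)|,|N^+(H)|\ge3$. No adjacency between vertices outside $H$ is required.

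\end{document}
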